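\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\F}{\mathbb F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}

\title{Tight Sensitivity Bounds for Label Cover\\ via High-Dimensional Expanders and Parallel Repetition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose an algorithm has to satisfy only a $1/g$ fraction of the constraints of a satisfiable Label Cover instance on $n$ vertices. How far must its output move when one constraint is edited? Fleming, Hopkins, and Yoshida proved a lower bound of $\Omega(n^\delta)$, for a small constant $\delta$ and $g\le\log^{B}n$, for Label Cover with left predicates.

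We determine the answer up to an absolute constant factor for all $g$ from $2$ to a constant multiple of $n$. It is $\Theta(n/g)$ with left predicates and $\Theta(n/g^2)$ without them. As in the earlier work, the hard instances have degree $g^{O(1)}$ and alphabet size $\exp(g^{O(1)})$.

We also prove a parallel repetition theorem for low-sensitivity algorithms on these instances. For every $t\le\log_2 g$, it gives sensitivity $\Omega(n^{1/t}/g^4)$ with alphabets of size $\exp(t\,g^{O(1/t)})$.

For Set Cover, Dominating Set, Min-Rep, and directed 3-spanner, it follows that constant approximation ratios need linear sensitivity and that ratio $\log^\beta n$ needs sensitivity $n^{1-o(1)}$. Polynomial sensitivity is still needed at ratio $\Omega(\log n)$ for the first two problems, and at every polylogarithmic ratio for the last two.
\end{abstract}

\section{Introduction}

An algorithm is stable if editing one piece of its input changes little of its output. The \emph{sensitivity} of a randomized algorithm~\cite{VY,YZhou} is the largest earth mover's distance, with respect to Hamming distance, between its output distributions on two inputs that are one edit apart. Lower bounds on sensitivity are unconditional, since they apply to algorithms with unlimited running time.

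As in hardness of approximation, many of these lower bounds start from Label Cover. Fleming and Yoshida~\cite{FY} showed that satisfying almost all constraints of a satisfiable instance requires polynomial sensitivity. Fleming, Hopkins, and Yoshida~\cite{FHY} reached the low-soundness regime: for some constants $\delta,B>0$, satisfying a $1/g$ fraction requires sensitivity $\Omega(n^\delta)$ whenever $g\le\log^B n$. Their proof passes through a chain of PCP transformations, which accounts for both the small exponent and the restriction on $g$. This leaves the following question.
\begin{quote}
\emph{What is the true trade-off between the value that a Label Cover algorithm guarantees and its sensitivity?}
\end{quote}

\subsection{Our Results}

\subsubsection{Low-Soundness Label Cover}

An \emph{ordinary} Label Cover instance has a projection constraint on every edge of a bipartite graph, and an edit replaces one projection. A \emph{left-predicate} instance~\cite{FHY} also restricts the label of each left vertex by a predicate, and an edit may replace one predicate. An algorithm \emph{has value $1/g$} if it satisfies at least a $1/g$ fraction of the edges, in expectation, on every satisfiable instance.

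\begin{theorem}[Tight bounds; see Theorem~\ref{thm:tight} and Proposition~\ref{prop:upper}]\label{thm:intro-tight}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $2\le g\le cn$, the least sensitivity of an algorithm of value $1/g$ on $n$-vertex instances is
\[
 \Theta(n/g)\ \text{ for left-predicate Label Cover},\qquad
 \Theta(n/g^2)\ \text{ for ordinary Label Cover}.
\]
Both lower bounds hold on instances with degrees $g^{O(1)}$ and alphabet sizes $\exp(g^{O(1)})$. If $g\le n^c$, the first also holds with right alphabet size $g^{O(1)}$.
\end{theorem}

The degree and alphabet bounds are those of \cite[Theorem~1.2]{FHY}. They matter because the reductions to other problems lose a factor polynomial in both. Our second theorem shrinks the alphabets further.

\begin{theorem}[Smaller alphabets; informal version of Theorem~\ref{thm:rep}]\label{thm:intro-rep}
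For every $g\ge2$ and every integer $1\le t\le\log_2g$, value $1/g$ requires sensitivity $\Omega(n^{1/t}/g^4)$ on $n$-vertex left-predicate instances with degrees $g^{O(1)}$ and alphabet sizes $\exp(t\,g^{O(1/t)})$.
\end{theorem}

A constant $t$ gives a polynomial lower bound with alphabet size $\exp(g^{\varepsilon})$ for any fixed $\varepsilon>0$ and all large $g$ up to a small power of $n$. The choice $t=\lfloor\log_2g\rfloor$ gives alphabets of polynomial size and improves \cite[Theorem~1.1]{FHY}. Table~\ref{tab:lc} compares the bounds. The authors of~\cite{FHY} left open whether high-dimensional expanders or parallel repetition can be used for such lower bounds. Our two theorems use these two tools, respectively.

\begin{table}[ht]
\centering\small
\caption{Sensitivity needed for value $1/g$ in left-predicate Label Cover.}\label{tab:lc}
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Range & Sensitivity & Alphabet size\\
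\midrule
\cite[Theorem~1.2]{FHY} & $g\le\log^Bn$ & $\Omega(n^\delta)$ & $\exp(g^{O(1)})$\\
Theorem~\ref{thm:intro-tight} & $g\le cn$ & $\Theta(n/g)$ & $\exp(g^{O(1)})$\\
\addlinespace
\cite[Theorem~1.1]{FHY} & $\log g=o(\log^{1/4}n)$ & $n^{\Omega(1/\log^2g)}$ & $\exp(O(\log^2g))$\\
Theorem~\ref{thm:intro-rep} & $\log g\le c\sqrt{\log n}$ & $n^{\Omega(1/\log g)}$ & $g^{O(1)}$\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Covering and Network Design}

We consider the four problems of~\cite{FHY}: Set Cover, Dominating Set, Min-Rep, and minimum unweighted directed 3-spanner. An edit adds or removes one set--element incidence, one edge, or one arc. The size $n$ counts elements for Set Cover and vertices otherwise.

\begin{theorem}\label{thm:apps}
There are absolute constants $\beta,\delta>0$, and for each $\varepsilon\in(0,1)$ a constant $\Delta_0$, such that the following hold for all sufficiently large $n$.
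\begin{enumerate}
\item For each of the four problems and every $2\le\alpha\le\log^\beta n$, an $\alpha$-approximation requires sensitivity $n/\exp(\alpha^{O(1)})$. This is $\Omega(n)$ for constant $\alpha$, and $n^{1-o(1)}$ throughout the range.
\item For every integer $\Delta_0\le\Delta\le n^\delta$, a $(1-\varepsilon)\ln\Delta$-approximation requires sensitivity $n^\delta$, both for Dominating Set with maximum degree at most $\Delta$ and for Set Cover with at most $n$ sets, each of size at most $\Delta$. In particular, this holds at ratio $(\delta/2)\ln n$.
\item For every constant $\Delta\ge\Delta_0$, a $(1-\varepsilon)\ln\Delta$-approximation for Set Cover with sets of size at most $\Delta$ requires sensitivity $\Omega_{\varepsilon,\Delta}(n)$.
\item For every constant $a\ge1$, a $\log^an$-approximation for Min-Rep or directed 3-spanner requires sensitivity $n^{\Omega(1/a)}$.
\end{enumerate}
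\end{theorem}

The bounds in~\cite{FHY} are $n^{\Omega(1)}$ at ratio $\log^\beta n$, for a small $\beta$, and $n^{\Omega_\varepsilon(1/(\log\log\Delta)^2)}$ at ratio $(1-\varepsilon)\ln\Delta$.

\paragraph{What remains open.}
We do not claim that Theorem~\ref{thm:intro-rep} is tight. In particular, we do not obtain sensitivity $n^{\Omega(1)}$ with alphabets of size $g^{O(1)}$ when $g$ grows with $n$. For the covering problems we reach ratio $\Omega(\log n)$, but not $(1-\varepsilon)\ln n$.

\subsection{Technical Overview}

We analyze one family of instances directly, rather than transferring a lower bound from another problem.

\paragraph{The instances.}
We take a four-partite high-dimensional expander. Two of its parts carry a Tanner code, whose codewords assign a polynomial to each vertex. The other two parts are the sides of the Label Cover instance, and a label is a local view of a codeword. Each left vertex also prescribes the values of some linear functions of its view, which we call \emph{pins}. Every setting of the pins is met by a codeword, so we may choose the pins at random and edit the instance by resampling those of one vertex $u$.

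\paragraph{One changed pin changes many labels.}
We treat the outputs before and after the edit differently. From the first output, expansion in the links yields a short list of popular polynomials at each code vertex, and these lists match along most edges. From the second output, we build a low-dimensional \emph{subspace} at each code vertex that contains its popular polynomials. We enlarge these subspaces until any polynomial outside one of them is incompatible with a constant fraction of the neighboring ones. A potential argument, which uses the subspace-design property of multiplicity codes, shows that the dimensions stay small.

The second output is independent of the old pins of $u$. Hence the old view of $u$ typically contains a polynomial that is on the list but outside the subspace. Every code vertex with such a polynomial has a constant fraction of neighbors with one, so by expansion a constant fraction of all code vertices have one. As a result, the fraction of right labels that change is at least a constant times the fraction of satisfied edges at $u$. No global codeword is ever decoded, and no local testability is used.

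\paragraph{Repetition.}
In a $t$-fold product of instances with $m$ left vertices, resampling the pins of one vertex in one factor changes a $1/m$ fraction of the predicates. An algorithm of sensitivity $S$ then changes at most an $S/m$ fraction of its left labels. We turn our basic inequality into a norm bound whose error is linear in this fraction. The norm bound can be applied one coordinate at a time, as in the work of Dinur and Steurer~\cite{DS}.

\subsection{Related Work}

\paragraph{Sensitivity lower bounds.}
Besides~\cite{FY,FHY}, the closest work is that of Yoshida and Zhang~\cite{YZ}. They use locally testable codes to prove a linear lower bound for $(1-\varepsilon)$-approximation of satisfiable Max E3LIN2, for a small constant $\varepsilon$. We borrow their idea of writing a message into the instance and averaging over neighboring messages. Their analysis uniquely decodes the output, so it needs value close to one. Wang and Yoshida~\cite{WY} adapt their construction to prove dichotomies for Boolean constraint satisfaction.

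\paragraph{Codes and expanders.}
Our code is an expander code~\cite{Tan,SS}; list recovery of such codes was studied in~\cite{HW}. Subspace designs were introduced by Guruswami and Xing~\cite{GX}, and Lemma~\ref{lem:design} is due to Guruswami and Kopparty~\cite{GK}. Extracting local lists on a high-dimensional expander and matching them along an expander goes back to Dinur et al.~\cite{DHKLT}. Lemma~\ref{lem:prune} is a standard pruning argument in the style of Upfal~\cite{Upf}.

\paragraph{PCPs.}
High-dimensional expanders also underlie the quasi-linear low-soundness PCPs of~\cite{BMVY}, which need routing and coboundary expansion. We use only spectral expansion. Parallel repetition is due to Raz~\cite{Raz}. Our proof follows the operator method of~\cite{DS}, and its use of expansion is related to fortification~\cite{Mos}. Shrinking the right alphabet with a code is standard~\cite{DH}.

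\subsection{Organization of the Paper}

Section~\ref{sec:pre} fixes notation and the underlying complex. Part~I proves Theorem~\ref{thm:intro-tight}. Part~II proves Theorem~\ref{thm:intro-rep} and then derives Theorem~\ref{thm:apps} from the reductions of~\cite{FHY}.

\section{Preliminaries}\label{sec:pre}

Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript says otherwise.

\subsection{Label Cover and Sensitivity}

A left-predicate instance consists of a bipartite graph $(U,V,E)$, alphabets $\Sigma_U,\Sigma_V$, a predicate $P_u$ on $\Sigma_U$ for each $u\in U$, and a projection $\Sigma_U\to\Sigma_V$ for each edge. A labeling satisfies an edge $(u,z)$ if the label of $u$ passes $P_u$ and projects to the label of $z$. An edit replaces one predicate or one projection. Ordinary instances have no predicates.

An algorithm has sensitivity at most $S$ if its outputs on any two instances one edit apart can be coupled to differ at no more than $S$ vertices in expectation. For instances $j$ edits apart, composing the couplings gives the bound $jS$. A \emph{family} is the set of all instances with a given graph and given alphabets, so it is closed under edits.

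\subsection{Expanders}

A biregular bipartite graph is a \emph{$\lambda$-expander} if its averaging operator has norm at most $\lambda$ on functions of mean zero, where both sides carry the uniform probability measure. Let $F$ be a vector-valued function on one side with $\|F(q)\|_2\le1$ for all $q$. Applying the norm bound in each coordinate and then Markov's inequality gives
\begin{equation}\label{eq:sample}
 \Pr_p\Bigl[\bigl\|\E_{q\sim p}F(q)-\E_qF(q)\bigr\|_2\ge\zeta\Bigr]\le\lambda^2/\zeta^2 .
\end{equation}
Suppose the graph is $d$-regular with vertex set $W$, and write $\mu(Y)=|Y|/|W|$. By the expander mixing lemma, the number of edges inside $Y\subseteq W$ satisfies
\begin{equation}\label{eq:mix}
 e(Y)\le\tfrac d2|Y|\,(\mu(Y)+\lambda).
\end{equation}
If each side has $m$ vertices, the squared singular values sum to $m/d$, so
\begin{equation}\label{eq:degree}
 1/d\le1/m+\lambda^2 .
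\end{equation}

\begin{lemma}[Pruning]\label{lem:prune}
In a $d$-regular $\lambda$-expander with $\lambda\le10^{-3}$, every vertex set $Y_0$ is contained in a set $Y$ with $\mu(Y)\le400\mu(Y_0)$ such that each vertex outside $Y$ has at most $d/100$ neighbors in $Y$.
\end{lemma}
\begin{proof}
We may assume $0<\mu(Y_0)<1/400$. Starting from $Y_0$, add vertices with more than $d/100$ neighbors in the current set, one at a time. If the set $Y$ reached size $2|Y_0|$, it would contain at least $d|Y|/200$ edges. Then \eqref{eq:mix} would give $\mu(Y)+\lambda\ge1/100$, although $\mu(Y)<1/200$.
\end{proof}

\subsection{The Base Complex}

A \emph{four-partite complex} is a set of \emph{tetrahedra}, each with one vertex in each of four parts, that covers all vertices. Subsets of tetrahedra are \emph{faces}; faces of size two and three are edges and triangles. The complex is \emph{regular} if any two faces meeting the same parts lie in equally many tetrahedra. We write $q\sim p$ or $q\sim pp'$ for a uniform vertex $q$, in a specified part, that forms a face with $p$ or with $\{p,p'\}$. In a regular complex, a uniform face on given parts can be sampled in this way one vertex at a time, in any order.

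We call a regular complex \emph{$\lambda$-expanding} if two kinds of bipartite graphs are $\lambda$-expanders. The first is the graph of edges between any two parts. The second, for any vertex $p$ and any two other parts, is the graph of pairs that form a triangle with $p$; we say that it lies \emph{in the link of $p$}.

\begin{fact}[Kaufman--Oppenheim~\cite{KO}; see also~\cite{HS}]\label{fact:KO}
For every prime $p\ge11$ and every integer $j\ge5$, there is a four-partite complex with the following properties. The group $\mathrm{SL}_4(\F_p[X]/(X^j))$ acts simply transitively on its tetrahedra and preserves the parts. Every vertex lies in $p^{16}$ tetrahedra. The weighted 1-skeletons of the complex and of all its vertex links have second eigenvalue at most $1/(\sqrt p-2)$.
\end{fact}

\begin{lemma}\label{lem:complex}
For every $0<\lambda\le1/2$ there is an integer $D=\lambda^{-O(1)}$ with the following property. For every integer $N\ge1$, there is a regular $\lambda$-expanding complex whose parts have a common size $m\in[N/2,N]$ and whose vertices lie in at most $D$ tetrahedra each.
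\end{lemma}
\begin{proof}
Take a prime $p\in[25\lambda^{-2},50\lambda^{-2}]$. The complexes of Fact~\ref{fact:KO} are regular by transitivity. Consider a 1-skeleton with $i\in\{3,4\}$ parts, and a mean-zero singular pair with singular value $\sigma$ between two of them. Extended by zero, the pair has Rayleigh quotient $\sigma/(i-1)$. Hence $\sigma\le3/(\sqrt p-2)\le\lambda$.

The part sizes $m_j$ satisfy $m_5\le p^{59}$ and $m_{j+1}=p^{15}m_j$. If $N<m_5$, use the complete four-partite complex with parts of size $N$. Otherwise take the largest $m_j\le N$, replace each vertex by $\lfloor N/m_j\rfloor\le p^{15}$ copies, and include all copies of each tetrahedron. This preserves regularity and the nonzero singular values. In both cases $D=p^{177}$ suffices.
\end{proof}

\part{The Tight Bounds}

Fix $0<\tau\le10^{-3}$ and $N\ge100$, and put $\lambda=\tau^3$. Take the complex of Lemma~\ref{lem:complex}, with parts $W_0,W_1,U,Z$ of size $m$. Let $G$ be the bipartite graph on $W=W_0\cup W_1$, and let $d$ be its degree. We have $20\le d\le D$ by \eqref{eq:degree}. The letters $v,w$ denote vertices of $W$, while $u\in U$ and $z\in Z$.

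\section{A Tanner Code with Independent Pins}\label{sec:code}

\subsection{The Construction}

Set
\[
 M=\lceil\tau^{-2}\rceil,\qquad s=5D(M+1),\qquad k=(\lceil d/2\rceil+1)s\le0.6\,ds .
\]
Let $\F$ be a prime field with $k<|\F|\le2k$, and let $\cP$ be the space of univariate polynomials over $\F$ of degree less than $k$. For $\gamma\in\F$, write $J^r_\gamma f=(f(\gamma),f'(\gamma),\dots,f^{(r-1)}(\gamma))$.

Let $\cT$ be the set of triangles $T=(u,z,v)$ with $v\in W_0$. At each $v\in W$, choose distinct field elements $\gamma_{v,e}$ and $\gamma_T$ for the $d$ edges $e$ of $G$ at $v$ and the at most $D$ triangles $T\in\cT$ at $v$. Define linear maps on $\cP$ by
\[
 \psi_{v,e}=c_{v,e}J^s_{\gamma_{v,e}},\qquad \phi_T=J^{M+1}_{\gamma_T},
\]
where the nonzero scalars $c_{v,e}$ are chosen below. The code is
\[
 \cC=\{x\in\cP^W:\ \psi_{v,e}\,x(v)=\psi_{w,e}\,x(w)\text{ for every edge }e=vw\text{ of }G\}.
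\]
A \emph{pin vector} is a tuple $b=(b_T)_{T\in\cT}$ with $b_T\in\F^{M+1}$. A codeword $x$ \emph{meets the pin} $T=(u,z,v)$ if $\phi_T\,x(v)=b_T$.

\begin{lemma}[Independence of the pins]\label{lem:pins}
The scalars can be chosen so that, for every pin vector, some codeword meets all pins.
\end{lemma}
\begin{proof}
Orient $G$ with all in-degrees at most $\lceil d/2\rceil$. For an edge $e$ with head $v$ and tail $w$, put $c_{v,e}=1$ and regard $c_{w,e}$ as a variable. Consider the linear map sending $x\in\cP^W$ to all differences $\psi_{v,e}x(v)-\psi_{w,e}x(w)$ and all values $\phi_Tx(v)$. It suffices to make this map surjective.

When all variables are zero, the map splits over the vertices. At each vertex it prescribes at most $\lceil d/2\rceil s+D(M+1)\le k$ derivative values, so it is surjective by Hermite interpolation. Hence some maximal minor is a nonzero polynomial in the variables. Each variable occurs in only $s$ rows, so this polynomial has degree at most $s<|\F|-1$ in it. The minor is therefore nonzero at some point with all coordinates nonzero.
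\end{proof}

\begin{lemma}[Subspace design~\cite{GK}]\label{lem:design}
For every $v\in W$ and every subspace $\cS\subseteq\cP$ of dimension $j\le M$, we have $\sum_{e\ni v}\dim\psi_{v,e}(\cS)\ge dj/4$.
\end{lemma}
\begin{proof}
The Wronskian of a basis of $\cS$ has degree at most $jk$, and a change of basis multiplies it by a nonzero scalar. It is nonzero: for a monic basis with distinct degrees, its leading coefficient is the Vandermonde determinant of these degrees, which are less than the characteristic.

Let $i_e=\dim(\cS\cap\ker\psi_{v,e})$. In a basis extending a basis of this intersection, $i_e$ columns of the Wronskian matrix vanish to order at least $s-j+1\ge0.8s$ at $\gamma_{v,e}$. Thus $\sum_ei_e\le jk/(0.8s)\le3dj/4$.
\end{proof}

\subsection{Closing a Collection of Subspaces}

We next enlarge small subspaces at the vertices of $G$ so that a polynomial outside one of them is detected on many edges.

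\begin{lemma}[Closure]\label{lem:closure}
For each $v\in W$, let $\cS_v^0\subseteq\cP$ be a subspace of dimension at most $1/\tau$. There are subspaces $\cS_v\supseteq\cS^0_v$ of dimension at most $M$ and a set $Y\subseteq W$ with $\mu(Y)=O(\tau)$ with the following property. For every $v\notin Y$ and every $f\in\cP\setminus\cS_v$, at least $d/20$ edges $e=vw$ satisfy
\[
 w\notin Y\qquad\text{and}\qquad\psi_{v,e}f\notin\psi_{w,e}(\cS_w).
\]
\end{lemma}
\begin{proof}
Start with $\cS_v=\cS_v^0$ and repeat the following step for as long as possible. Find $v$ with $\dim\cS_v<M$ and $f\notin\cS_v$ such that $\psi_{v,e}f\notin\psi_{w,e}(\cS_w)$ for at most $d/16$ edges $e=vw$. Replace $\cS_v$ by $\cS_v+\F f$.

Let $R_0\le|W|/\tau$ and $R$ be the initial and final values of $\sum_v\dim\cS_v$, and consider the potential
\[
 \Psi=\sum_{e=vw}\dim\bigl(\psi_{v,e}(\cS_v)+\psi_{w,e}(\cS_w)\bigr).
\]
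Initially $\Psi\le dR_0$, and each of the $R-R_0$ steps increases it by at most $d/16$. At the end, Lemma~\ref{lem:design} gives
$\Psi\ge\frac12\sum_v\sum_{e\ni v}\dim\psi_{v,e}(\cS_v)\ge dR/8$.
Hence $R\le15R_0$, and the set $Y_0=\{v:\dim\cS_v=M\}$ has $\mu(Y_0)\le15\tau$.

Obtain $Y$ from $Y_0$ by Lemma~\ref{lem:prune}. If $v\notin Y$ and $f\notin\cS_v$, then $\psi_{v,e}f\notin\psi_{w,e}(\cS_w)$ for more than $d/16$ edges, because the process has stopped. At most $d/100$ of these edges lead to $Y$, and $1/16-1/100\ge1/20$.
\end{proof}

\section{Comparing Two Labelings}\label{sec:compare}

For $z\in Z$, let $W(z)$ be the set of its neighbors in $W$. A \emph{configuration} is a pair $(x,y)$ in which each $x_u$ is a codeword or the blank symbol $\bot$, and each $y_z$ is an element of $\cP^{W(z)}$ or $\bot$. An edge $(u,z)$ \emph{agrees} if $x_u$ is a codeword whose restriction to $W(z)$ is $y_z$. Define
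\[
 a(u)=\Pr_{z\sim u}[(u,z)\text{ agrees}],\qquad
 r_v(f)=\Pr_{z\sim v}[y_z\ne\bot,\ y_z(v)=f],\qquad
 \dist(y,y')=\Pr_z[y_z\ne y'_z].
\]

\subsection{Lists from a Configuration}

\begin{lemma}[Matching lists]\label{lem:lists}
For every configuration and every $\theta\in[\sqrt\tau,1]$, there are lists $\cK_v\subseteq\cP$ and a set $Y'\subseteq W$ with $\mu(Y')=O(\tau)$ such that the following hold.
\begin{enumerate}
\item Every $f\in\cK_v$ has $r_v(f)\ge\theta/8$.
\item For each $v\notin Y'$, all but at most $d/50$ edges $e=vw$ satisfy $w\notin Y'$ and $\psi_{v,e}(\cK_v)\subseteq\psi_{w,e}(\cK_w)$.
\item For a uniform $(u,z,v)\in\cT$, we have $\Pr[a(u)\ge\theta,\ x_u(v)\notin\cK_v]=O(\sqrt\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Passing to a core.}
Start with $U'=\{u:a(u)\ge\theta\}$ and $Z'=Z$. Call an edge \emph{live} if it agrees and joins $U'$ to $Z'$. Repeatedly delete a vertex of $Z'$ with less than a $\tau$ fraction of its edges live, or a vertex of $U'$ with less than a $\theta/2$ fraction live. The deletions from $Z'$ kill at most a $\tau$ fraction of all edges between $U$ and $Z$. Every deleted $u$ has lost at least a $\theta/2$ fraction of its edges in that way. Hence at most a $2\tau/\theta\le2\sqrt\tau$ fraction of $U$ is deleted.

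From now on, $U'$, $Z'$, and the live edges refer to the end of this process. Put
\[
 p_v(f)=\Pr_{u\sim v}[u\in U',\ x_u(v)=f],\qquad
 \cK_v=\{f:\ p_v(f)\ge\tau/4,\ r_v(f)\ge\theta/8\}.
\]
Item~1 holds by definition.

\emph{Most views are on the lists.}
Fix $i\in\{0,1\}$ and let $(u,z,v)$ be a uniform triangle with $v\in W_i$. Every use of \eqref{eq:sample} below has $\zeta\ge\tau/8$, so it fails with probability $O(\lambda^2/\tau^2)=O(\tau^4)$.

Let $\ell(u,v)=\Pr_{z\sim uv}[(u,z)\text{ is live}]$. By \eqref{eq:sample} in the link of $u$,
\begin{equation}\label{eq:live}
 \Pr[u\in U',\ \ell(u,v)<\theta/4]=O(\tau^4).
\end{equation}
Next apply \eqref{eq:sample} in the link of $v$, where $F(z)\in\mathbb R^{\cP}$ is the indicator vector of $y_z(v)$, or zero if $y_z=\bot$. Except with probability $O(\tau^4)$ over $(u,v)$,
\[
 \Pr_{z\sim uv}[y_z\ne\bot,\ y_z(v)=f]\le r_v(f)+\theta/8\qquad\text{for all }f\in\cP .
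\]
For $u\in U'$ and $f=x_u(v)$, the left side is at least $\ell(u,v)$. Therefore
\[
 \Pr[u\in U',\ r_v(x_u(v))<\theta/8]=O(\tau^4).
\]
The same argument with the roles of $U$ and $Z$ exchanged, and with $\tau$ in place of $\theta/2$, gives
\[
 \Pr[z\in Z',\ p_v(y_z(v))<\tau/4]=O(\tau^4).
\]
On a live edge we have $x_u(v)=y_z(v)$. Thus $\Pr[(u,z)\text{ is live},\ x_u(v)\notin\cK_v]=O(\tau^4)$. Given $(u,v)$, the edge $(u,z)$ is live with probability $\ell(u,v)$, so \eqref{eq:live} yields
\begin{equation}\label{eq:onlist}
 \Pr[u\in U',\ x_u(v)\notin\cK_v]\le O(\tau^4)+\frac4\theta\,O(\tau^4)=O(\tau^3).
\end{equation}
Adding the fraction of deleted vertices of $U$ proves Item~3.

\emph{The lists match along most edges.}
Let $(v,w)$ be a uniform ordered pair of vertices joined by an edge $e$ of $G$. By \eqref{eq:sample} in the link of $v$, except with probability $O(\tau^4)$,
\[
 \Pr_{u\sim vw}[u\in U',\ x_u(v)=f]\ge\tau/8\qquad\text{for all }f\in\cK_v .
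\]
By \eqref{eq:onlist} and Markov's inequality, except with probability $O(\tau^2)$,
\[
 \Pr_{u\sim vw}[u\in U',\ x_u(w)\notin\cK_w]<\tau/8 .
\]
When both statements hold, every $f\in\cK_v$ equals $x_u(v)$ for some $u\in U'$ with $x_u(w)\in\cK_w$. Since $x_u$ is a codeword, $\psi_{v,e}(\cK_v)\subseteq\psi_{w,e}(\cK_w)$.

Consequently, only an $O(\tau^2)$ fraction of vertices $v$ have more than $d/100$ edges on which this inclusion fails. Applying Lemma~\ref{lem:prune} to these vertices gives a set $Y'$ that satisfies Item~2.
\end{proof}

\subsection{The Comparison Inequality}

The next proposition is the core of the paper. Its two error terms depend on separate outputs, so it can be averaged under an arbitrary coupling.

\begin{proposition}[Comparison inequality]\label{prop:compare}
There is an absolute constant $C_0\ge100$ such that the following holds with $\eta=C_0\sqrt\tau$. To each configuration $(x,y)$ and each right half $y'$ of a configuration one can assign functions
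\[
 \err_{x,y}:\cT\to[0,1],\qquad\err'_{y'}:\cT\times\F^{M+1}\to[0,1],
\]
each of mean at most $\eta$, so that for all $(x,y)$, all $y'$, and all $T=(u,z,v)\in\cT$ with $x_u\ne\bot$,
\begin{equation}\label{eq:compare}
 a(u)\le640\dist(y,y')+\err_{x,y}(T)+\err'_{y'}\bigl(T,\phi_T\,x_u(v)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Define $r'_w$ from $y'$ in the same way as $r_w$ from $y$. Apply Lemma~\ref{lem:closure} to the subspaces $\cS_w^0=\operatorname{span}\{f:r'_w(f)\ge\tau\}$, obtaining $\cS_w$ and $Y$. Let $\err'_{y'}(T,\beta)$ be $1$ if $v\in Y$ or $\beta\in\phi_T(\cS_v)$, and $0$ otherwise. Since $\dim\cS_v\le M$, its mean is at most $2\mu(Y)+1/|\F|=O(\tau)$.

For each $\theta\in[\sqrt\tau,1]$, apply Lemma~\ref{lem:lists} to $(x,y)$, obtaining $\cK_w^\theta$ and $Y'_\theta$. The construction compares $\theta$ with finitely many numbers, so we may take these objects to be piecewise constant in $\theta$. Call $\theta\in[0,a(u)]$ \emph{good for $T$} if $\theta\ge\sqrt\tau$, $v\notin Y'_\theta$, and $x_u(v)\in\cK_v^\theta$. Let $\err_{x,y}(T)$ be the Lebesgue measure of the remaining $\theta\in[0,a(u)]$. By Lemma~\ref{lem:lists}, its mean is $O(\sqrt\tau)$.

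Inequality \eqref{eq:compare} is trivial if its last term is $1$. Otherwise $v\notin Y$ and $x_u(v)\notin\cS_v$. Let $\theta$ be good for $T$, and put
\[
 R=\{w\in W\setminus(Y\cup Y'_\theta):\ \cK_w^\theta\not\subseteq\cS_w\}.
\]
This set contains $v$. Take any $w\in R$ and $f\in\cK^\theta_w\setminus\cS_w$. By Lemmas~\ref{lem:closure} and~\ref{lem:lists}, at least $d/20-d/50=0.03d$ edges $e=ww'$ satisfy $w'\notin Y\cup Y'_\theta$ and
\[
 \psi_{w,e}f\in\psi_{w',e}(\cK^\theta_{w'})\setminus\psi_{w',e}(\cS_{w'}).
\]
Every such $w'$ lies in $R$. Thus $e(R)\ge0.03d|R|/2$, and \eqref{eq:mix} gives $\mu(R)\ge0.03-\lambda\ge1/40$.

For $w\in R$ and $f$ as above, we have $r_w(f)\ge\theta/8$ and $r'_w(f)<\tau\le\theta/16$. Hence
\[
 \dist(y,y')=\E_w\Pr_{z\sim w}[y_z\ne y'_z]\ge\frac1{40}\cdot\frac\theta{16}.
\]
So every good $\theta$ is at most $640\dist(y,y')$. The good values have measure $a(u)-\err_{x,y}(T)$, which proves \eqref{eq:compare}.
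\end{proof}

From now on we specify $\eta\in(0,1]$ and take $\tau=(\eta/C_0)^2$. In particular, $\lambda\le\eta$.

\paragraph{The resampling experiment.}
Suppose each pin vector $b$ is assigned a distribution $\nu_b$ on configurations. Choose $b$ and $T=(u,z,v)\in\cT$ independently and uniformly. Obtain $b'$ by resampling a set of pins that is determined by $T$ and contains $T$. Given $(b,b',T)$, draw $(x,y)\sim\nu_b$ and $(x',y')\sim\nu_{b'}$ under any coupling. Let $\chi$ be the indicator that $x_u$ is a codeword meeting the pin $T$ of $b$.

The triple $(b,x,y)$ is independent of $T$. The vector $b'$ is independent of the uniformly distributed pair $(T,b_T)$, and therefore so is $y'$. When $\chi=1$, the last term of \eqref{eq:compare} is $\err'_{y'}(T,b_T)$. Taking expectations gives
\begin{equation}\label{eq:main}
 \E[\chi\,a(u)]\le640\,\E\dist(y,y')+2\eta .
\end{equation}

\section{Tight Sensitivity Bounds for Label Cover}\label{sec:tight}

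\begin{theorem}[Formal version of the lower bounds in Theorem~\ref{thm:intro-tight}]\label{thm:tight}
There is an absolute constant $C$ such that, for all $g\ge2$ and all integers $N\ge100$, each of the following families exists. In each case the graph is biregular with $m\in[N/2,N]$ left vertices, the degrees are at most $g^C$, and the alphabets have size at most $\exp(g^C)$.
\begin{enumerate}
\item A left-predicate family with $|V|=m$ on which value $1/g$ requires sensitivity $\Omega(m/g)$.
\item If $g\le N/8$, an ordinary family with $|V|=m$ on which value $1/g$ requires sensitivity $\Omega(m/g^2)$.
\item A left-predicate family with $|V|=Hm$ and $|\Sigma_V|=H$, where $H\le g^C$ depends only on $g$, on which value $1/g$ requires sensitivity $\Omega(|V|/g)$.
\end{enumerate}
\end{theorem}

To obtain the lower bounds of Theorem~\ref{thm:intro-tight}, take $N=\lfloor n/2\rfloor$ in Items~1 and~2 and $N=\lfloor n/(H+1)\rfloor$ in Item~3, and then add isolated vertices.

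\subsection{The Instances}\label{sec:instances}

For a pin vector $b$, the instance $I_b$ lives on the graph between $U$ and $Z$, whose degree we call $d_0$. The sets $W(z)$ have a common size. After ordering them, we identify every $\cP^{W(z)}$ with a single alphabet $\Sigma_Z$. A left label at $u$ is a tuple $\xi=(\xi_z)_{z\sim u}\in\Sigma_Z^{d_0}$, and the edge $(u,z)$ projects $\xi$ to $\xi_z$.

Call $\xi$ \emph{consistent} if some codeword restricts to $\xi_z$ on $W(z)$ for every neighbor $z$ of $u$. Fix one such codeword for each consistent label. The predicate $P_u^b$ accepts $\xi$ if it is consistent and its codeword meets every pin containing $u$.

By Lemma~\ref{lem:pins}, every $I_b$ is satisfiable. The quantities $d_0$ and $\log|\Sigma_Z|$ are at most $\tau^{-O(1)}$, independently of $N$. A labeling defines a configuration: replace each consistent left label by its codeword and every other left label by $\bot$.

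\subsection{Proof of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
In each case we consider an algorithm of value $1/g$ and sensitivity $S$. We choose $\eta$ with $1/\eta=O(g^2)$, which gives the degree and alphabet bounds.

\emph{Item 1.}
Take $\eta=1/(4g)$, and let $\nu_b$ be the distribution of the configuration output on $I_b$. Resample all pins containing $u$. This changes only the predicate at $u$, so some coupling has $\E\dist(y,y')\le S/m$. If the label of $u$ passes its predicate, then $\chi=1$ and $a(u)$ is the fraction of satisfied edges at $u$. Hence $\E[\chi a(u)]\ge1/g$, and \eqref{eq:main} gives $S\ge m/(1280g)$.

\emph{Item 2.}
Take $\eta=1/(16g^2)$. Remove the predicates from $I_b$, and add $d_0$ new symbols $*_1,\dots,*_{d_0}$ to the right alphabet. The $i$th edge $(u,z)$ at $z$ now projects $\xi$ to $\xi_z$ if $\xi$ is consistent and its codeword meets all pins containing both $u$ and $z$. Otherwise it projects $\xi$ to $*_i$. These instances are satisfiable. When forming a configuration, we read the new symbols as $\bot$.

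Resample the pins containing both $u$ and $z$. This changes one projection, so again we may assume $\E\dist(y,y')\le S/m$. Call an edge \emph{proper} if it is satisfied and its right label lies in $\Sigma_Z$. Let $\tilde a(u)\le a(u)$ be the fraction of proper edges at $u$. At each right vertex, at most one satisfied edge is not proper, and $1/d_0\le1/(2g)$ by \eqref{eq:degree}. Thus $\E\tilde a(u)\ge1/(2g)$. Since $\chi=1$ whenever $(u,z)$ is proper,
\[
 \E[\chi a(u)]\ge\E[\tilde a(u)^2]\ge1/(4g^2).
\]
Now \eqref{eq:main} gives $S\ge m/(5120g^2)$.

\emph{Item 3.}
Take $\eta=1/(16g)$ and $\zeta=10^{-6}g^{-3}$. Choose a prime $H=g^{O(1)}$, depending only on $g$, with $H\ge\zeta^{-1}\log_2|\Sigma_Z|$. Encode $\Sigma_Z$ by a Reed--Solomon code of length $H$ over $\F_H$, so that distinct encodings agree on at most a $\zeta$ fraction of positions. In $I_b$, replace each $z$ by $H$ right vertices $(z,i)$, and let the edge from $u$ to $(z,i)$ project $\xi$ to symbol $i$ of the encoding of $\xi_z$.

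A labeling now assigns to $z$ a word $\omega_z\in\F_H^H$. For $\sigma\in\Sigma_Z$, let $R_\sigma\subseteq[H]$ be the set of positions where the encoding of $\sigma$ agrees with $\omega_z$. Let $\mathcal L=\{\sigma:|R_\sigma|\ge H/(2g)\}$. We have $|\mathcal L|\le5g$, since otherwise $\lceil4g\rceil$ of these sets would have a union of size at least $(2-25g^2\zeta)H>H$. By inclusion--exclusion,
\begin{equation}\label{eq:johnson}
 \sum_{\sigma\in\mathcal L}|R_\sigma\cap R|\le|R|+25g^2\zeta H\qquad\text{for every }R\subseteq[H].
\end{equation}
Set $y_z=\sigma$ with probability $q(\sigma)=\frac12\max\{0,\,|R_\sigma|/H-1/(2g)\}$, and set $y_z=\bot$ with the remaining probability. The probabilities $q(\sigma)$ sum to at most one by \eqref{eq:johnson}. Together with the left labels, this defines $\nu_b$. Resample all pins containing $u$. Then
\[
 \E[\chi a(u)]\ge\tfrac12\bigl(1/g-1/(2g)\bigr)=1/(4g).
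\]

Suppose two words $\omega_z,\omega'_z$ differ on a set $R$ of positions. Applying \eqref{eq:johnson} to each of them gives $\sum_\sigma|q(\sigma)-q'(\sigma)|\le|R|/H+25g^2\zeta$. Hence some coupling has $\E\dist(y,y')\le S/(mH)+25g^2\zeta$. Since $640\cdot25g^2\zeta=0.016/g$, inequality \eqref{eq:main} gives $S\ge mH/(6400g)$.
\end{proof}

\subsection{The Matching Upper Bounds}

\begin{proposition}\label{prop:upper}
For $1\le g\le n$, there is an algorithm of value $1/g$ on $n$-vertex instances whose sensitivity is $O(n/g)$ under predicate edits and $O(n/g^2)$ under projection edits.
\end{proposition}
\begin{proof}
Color the vertices independently and uniformly with $j=\lfloor g\rfloor$ colors. On each color class, output the lexicographically first labeling that satisfies the most edges inside the class. On a satisfiable instance every monochromatic edge is satisfied, so the expected value is at least $1/j\ge1/g$.

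Use the same coloring before and after an edit. A predicate edit at $u$ affects only the class of $u$, whose expected size is at most $1+n/j$. A projection edit has an effect only if its edge is monochromatic, which happens with probability $1/j$. Given this event, the affected class has expected size at most $2+n/j$.
\end{proof}

\part{Smaller Alphabets and Applications}

\section{Parallel Repetition for Low-Sensitivity Algorithms}\label{sec:rep}

\begin{theorem}[Formal version of Theorem~\ref{thm:intro-rep}]\label{thm:rep}
There is an absolute constant $C$ such that the following holds for all $g\ge2$ and all integers $1\le t\le\log_2g$ and $N\ge100$. For some $m\in[N/2,N]$, there is a left-predicate family on a regular graph with $m^t$ vertices per side, degree at most $g^C$, and alphabet sizes at most $\exp(t\,g^{C/t})$, on which value $1/g$ requires sensitivity $\Omega(m/g^4)$.
\end{theorem}

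\subsection{A Norm Bound for One Coordinate}

We use the instances $I_b$ of Section~\ref{sec:instances}. For a real function $h$ on $U\times\Sigma_U$, define
\[
 (\sM h)(u)=\sum_\xi h(u,\xi),\qquad
 (\sP_bh)(z,\sigma)=\E_{u\sim z}\ \sum_{\xi:\,P_u^b(\xi)=1,\ \xi_z=\sigma}h(u,\xi).
\]
Let $\sP_*$ be defined like $\sP_b$, but without the condition on the predicate. All norms and inner products average over vertices and sum over labels. The three operators are contractions in $\|\cdot\|_1$. We call $h$ a \emph{fractional labeling} if $h\ge0$ and $\sM h\le1$.

\begin{lemma}\label{lem:norm}
For each pin vector $b$, let $\kappa_b$ be a distribution on fractional labelings. Choose $b$ and $u$ independently and uniformly, and obtain $b'$ by resampling the pins containing $u$. Given $(b,b',u)$, draw $h\sim\kappa_b$ and $h'\sim\kappa_{b'}$ under any coupling. Then
\[
 \E\|\sP_bh\|_2^2\le8\sqrt\eta\;\E\|\sM h\|_2^2+\frac{4000}{\sqrt\eta}\;\E\|h-h'\|_1 .
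\]
\end{lemma}
\begin{proof}
\emph{Truncation.}
Put $K=\eta^{-1/4}\ge1$, $\rho=\|\sM h\|_2\le1$, and $j(u)=\max\{\sM h(u),K\rho\}$. Define a fractional labeling by $\hat h(u,\xi)=h(u,\xi)/j(u)$, with $\hat h=0$ if $\rho=0$. Define $\rho'$, $j'$, and $\hat h'$ from $h'$ in the same way.

The remainder $h_1=h-K\rho\hat h$ satisfies $0\le h_1\le h$. It is supported on the vertices with $\sM h>K\rho$, which form at most a $K^{-2}$ fraction of $U$. By expansion and Cauchy--Schwarz,
\[
 \|\sP_bh_1\|_2^2\le\E_z\Bigl(\E_{u\sim z}\sM h_1(u)\Bigr)^2
 \le\|\sM h_1\|_1^2+\lambda^2\|\sM h_1\|_2^2
 \le(K^{-2}+\lambda^2)\rho^2\le2\sqrt\eta\,\rho^2 .
\]
It follows that
\begin{equation}\label{eq:trunc}
 \|\sP_bh\|_2^2\le\frac2{\sqrt\eta}\,\rho^2\|\sP_b\hat h\|_2^2+4\sqrt\eta\,\rho^2 .
\end{equation}

\emph{Rounding.}
Draw left labels from $\hat h$ and, independently, right labels from $\sP_*\hat h$, giving the missing probability to $\bot$. This yields a configuration $(x,y)$. Draw $y'$ from $\sP_*\hat h'$, coupled optimally with $y$ at each vertex. Then the conditional expectation of $\dist(y,y')$ is at most $\|\hat h-\hat h'\|_1$. Extend $u$ to a uniform triangle $T\in\cT$. We are now in the resampling experiment, and
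\[
 \E[\chi a(u)\mid b,h]\ge\langle\sP_b\hat h,\sP_*\hat h\rangle\ge\|\sP_b\hat h\|_2^2 .
\]
Let $\omega=\min\{\rho,\rho'\}^2$. Multiplying \eqref{eq:compare} by $\omega\chi$ gives
\[
 \rho^2\chi a(u)\le|\rho^2-\rho'^2|+640\,\omega\dist(y,y')+\rho^2\err_{x,y}(T)+\rho'^2\err'_{y'}(T,b_T).
\]
As before, $(\rho,x,y)$ is independent of $T$, and $(\rho',y')$ is independent of $(T,b_T)$. Also, $\rho$ and $\rho'$ have the same distribution. Therefore
\begin{equation}\label{eq:weighted}
 \E\bigl[\rho^2\|\sP_b\hat h\|_2^2\bigr]\le\E|\rho^2-\rho'^2|+640\,\E\bigl[\omega\|\hat h-\hat h'\|_1\bigr]+2\eta\,\E\rho^2 .
\end{equation}

\emph{The effect of normalization.}
Since $\sM h,\sM h'\le1$, we have $|\rho^2-\rho'^2|\le2\|h-h'\|_1$. Suppose $\omega>0$. At any left vertex $u$, put $\partial(u)=\sum_\xi|h(u,\xi)-h'(u,\xi)|$. Then
\[
 \sum_\xi|\hat h(u,\xi)-\hat h'(u,\xi)|
 \le\frac{\partial(u)+|j(u)-j'(u)|}{\max\{j(u),j'(u)\}}
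 \le\frac{2\partial(u)+K|\rho-\rho'|}{K\max\{\rho,\rho'\}} .
\]
Averaging over the left vertices gives
\[
 \omega\|\hat h-\hat h'\|_1\le2\|h-h'\|_1+\tfrac12|\rho^2-\rho'^2|\le3\|h-h'\|_1 .
\]
So the right side of \eqref{eq:weighted} is at most $1922\,\E\|h-h'\|_1+2\eta\,\E\rho^2$. Substituting this into the expectation of \eqref{eq:trunc} proves the lemma.
\end{proof}

\subsection{Iterating over the Coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Choose $\eta$ so that $8\sqrt\eta=\frac12g^{-2/t}$. For independent uniform pin vectors $b^1,\dots,b^t$, consider the product of $I_{b^1},\dots,I_{b^t}$. Its vertices, edges, and labels are $t$-tuples. Its projections act coordinatewise, and its predicates require all $t$ coordinate predicates to hold. It is satisfiable. Since $g^{1/t}\ge2$, we have $1/\tau\le g^{O(1/t)}$, which gives the degree and alphabet bounds.

Take an algorithm of value $1/g$ and sensitivity $S$. Let $h:U^t\times\Sigma_U^t\to\{0,1\}$ be the indicator of its left labeling on the product instance, and put
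\[
 \Phi_i=\E\bigl\|(\sP_{b^1}\otimes\dots\otimes\sP_{b^i}\otimes\sM^{\otimes(t-i)})h\bigr\|_2^2\qquad(0\le i\le t).
\]
Then $\Phi_0=1$. The value of the output is the inner product of $(\sP_{b^1}\otimes\dots\otimes\sP_{b^t})h$ with the indicator of the right labeling, which has norm one. By Cauchy--Schwarz, $\Phi_t\ge g^{-2}$.

Fix $i$ and condition on all pin vectors other than $b^i$. Resampling the pins of $b^i$ that contain a vertex $u$ changes at most $m^{t-1}$ predicates of the product. So the two outputs can be coupled with
\[
 \E\|h-h'\|_1\le2Sm^{t-1}/m^t=2S/m .
\]
Apply $\sP_{b^1},\dots,\sP_{b^{i-1}}$ to the first $i-1$ coordinates of $h$ and $h'$, and apply $\sM$ to the last $t-i$. For each choice of right vertices $z_{<i}$, right labels $\sigma_{<i}$, and left vertices $u_{>i}$, what remains of each is a fractional labeling in coordinate $i$. These pairs satisfy the hypothesis of Lemma~\ref{lem:norm}. Sum its conclusion over $\sigma_{<i}$, and average over $z_{<i}$, $u_{>i}$, and the other pin vectors. Because the operators are contractions in $\|\cdot\|_1$, we obtain
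\[
 \Phi_i\le8\sqrt\eta\;\Phi_{i-1}+\frac{8000\,S}{m\sqrt\eta}.
\]
Since $8\sqrt\eta\le1/2$, iterating this bound gives
\[
 g^{-2}\le\Phi_t\le2^{-t}g^{-2}+\frac{16000\,S}{m\sqrt\eta}.
\]
Hence $S=\Omega(m\sqrt\eta/g^2)=\Omega(m/g^4)$.
\end{proof}

\section{Consequences for Covering and Network Design}\label{sec:apps}

We follow the conventions of~\cite{FHY}. An $\alpha$-approximation algorithm is defined on all inputs. On feasible inputs, it returns a feasible solution whose expected cost is at most $\alpha$ times the optimum. Outputs are compared by the size of their symmetric difference.

\subsection{The Reductions}

Throughout this subsection, fix a left-predicate family on a biregular graph $(U,V,E)$, with degrees between $1$ and $D$, on which value $1/g$ requires sensitivity at least $L$. We quote two reductions. The first adapts the construction of Feige~\cite{Fei}; our $\ell$ is the parameter $\ell/d_R$ of~\cite{FHY}.

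\begin{fact}[{\cite[Lemmas~12.1--12.3]{FHY}}]\label{fact:sc}
Let $0<\theta<1$ and $\ell>0$, and let $B$ be an integer with $Be^{-\ell/(1-\theta)}>D|\Sigma_V|$. Each instance of the family maps to a Set Cover instance with $|V|B$ elements and $|U||\Sigma_U|$ sets. The sets have size at most $DB$, and each element lies in at most $D|\Sigma_U|$ sets. There is a randomized recovery of labelings from collections of sets, and the following hold.
\begin{enumerate}
\item The image of a satisfiable instance has a cover of size $|U|$.
\item A random cover of expected size at most $(1-\theta)\ell|U|$ is recovered to a labeling of expected value at least $\theta^5/\ell^2$.
\item One edit changes at most $D|\Sigma_U|B$ incidences. In earth mover's distance, the recovered labeling moves by at most $2D$ when one set is added or removed, and by at most $1$ when the Label Cover instance is edited.
\end{enumerate}
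\end{fact}

\begin{fact}[{\cite[Theorem~14.4 and Proposition~15.6]{FHY}}]\label{fact:sp}
Let $Q$ bound both alphabet sizes. If $144\alpha^2\le g$ and $n\ge22|E|D^2Q$, then every $\alpha$-approximation for Min-Rep or directed 3-spanner on $n$ vertices has sensitivity at least $L/(8D^3Q)-1$. (For Min-Rep, the instances are padded with isolated vertices.)
\end{fact}

The next lemma pads the first reduction to a prescribed size. It also passes to Dominating Set through the incidence graph, as in~\cite{CC} and \cite[Section~13]{FHY}.

\begin{lemma}\label{lem:cover}
Let $\theta<1/2$, $\ell$, and $B$ be as in Fact~\ref{fact:sc}, with $g\ge\ell^2/\theta^5$. Let $n$ and $\Delta$ be integers with
\[
 n\ge|V|B,\qquad\Delta>DB,\qquad n/\Delta+2\le\theta|U| .
\]
Put $S_0=(L-1)/(2D^2|\Sigma_U|B)$. Then a $(1-2\theta)\ell$-approximation for Set Cover requires sensitivity $S_0$ on instances with $n$ elements and at most $|U||\Sigma_U|+\lceil n/\Delta\rceil$ sets, each of size at most $\Delta$. If also $|\Sigma_U|\le B$ and $n\ge(|V|+2|U|)B$, then the same ratio for Dominating Set requires sensitivity $S_0-2$ on graphs with $n$ vertices and maximum degree at most $\Delta$.
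\end{lemma}
\begin{proof}
Pad the instances of Fact~\ref{fact:sc} to $n$ elements, and cover the new elements by at most $\lceil n/\Delta\rceil$ new sets of size at most $\Delta$. Recovery ignores the new sets. On the image of a satisfiable instance, the optimum is at most $(1+\theta)|U|$. Since $(1-2\theta)(1+\theta)\le1-\theta$, an algorithm with the stated ratio yields a Label Cover algorithm of value $1/g$.

To pass between the images of two neighboring instances, first delete incidences and then insert incidences. This maintains the bounds on set sizes and on the number of sets containing an element. If the Set Cover algorithm has sensitivity $S$, the Label Cover algorithm therefore has sensitivity at most $2D^2|\Sigma_U|BS+1$. Thus $S\ge S_0$.

For Dominating Set, take the incidence graph of the unpadded instance. Split its set vertices into as few groups of size at most $\Delta$ as possible, and join each group to a new vertex. Then reach $n$ vertices by adding as few disjoint stars on at most $\Delta$ vertices as possible. The maximum degree is at most $\Delta$, and a cover extends to a dominating set with at most $n/\Delta+2$ more vertices.

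Conversely, given a dominating set, keep its set vertices and replace each of its element vertices by the first set containing that element, if there is one. On a feasible instance this gives a cover that is no larger. The map does not increase symmetric differences, and an incidence edit changes its output by at most two sets. A Dominating Set algorithm of sensitivity $S$ thus gives a Set Cover algorithm of sensitivity at most $S+2$ on these instances, and the preceding argument applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:apps}}

Let $C\ge1$ be an integer that works in both Theorem~\ref{thm:tight} and Theorem~\ref{thm:rep}.

\emph{Item 1.}
Put $\theta=1/4$, $\ell=2\alpha$, $g=4096\alpha^2$, and $Q=\exp(g^C)$. Use Item~1 of Theorem~\ref{thm:tight}, whose degrees and alphabet sizes are at most $Q$. For the covering problems, take
\[
 B=\lceil Q^2e^{3\alpha}\rceil,\qquad N=\lfloor n/(3B)\rfloor,\qquad\Delta=\lceil100QB\rceil .
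\]
For the other two problems, take $N=\lfloor n/(22Q^4)\rfloor$. We have $Q,B\le\exp(\alpha^{O(1)})$, which is $n^{o(1)}$ if $\beta$ is small enough. For large $n$, the hypotheses of Lemma~\ref{lem:cover} and Fact~\ref{fact:sp} hold, and $L=\Omega(N/g)$. Both give sensitivity $n/\exp(\alpha^{O(1)})$.

\emph{Item 2.}
Put
\[
 \theta=\varepsilon/5,\qquad B=\lfloor\Delta^{1-\theta}\rfloor,\qquad\ell=(1-3\theta)\ln\Delta,\qquad g=\theta^{-5}\ln^2\Delta .
\]
Then $(1-2\theta)\ell\ge(1-\varepsilon)\ln\Delta$ and $Be^{-\ell/(1-\theta)}\ge\Delta^\theta/2$. Apply Theorem~\ref{thm:rep} with $t=4C$ and $N=\lfloor(n/(3B))^{1/t}\rfloor$, and set $\delta=1/(4t)$. The degrees and alphabet sizes are at most $\exp(O_\varepsilon(\sqrt{\ln\Delta}))$, which is $\Delta^{o(1)}$ as $\Delta\to\infty$. Moreover,
\[
 4^{-t}\frac n{3B}\le|U|=|V|\le\frac n{3B},\qquad\text{so}\qquad\frac n\Delta\le3\cdot4^t\Delta^{-\theta}|U| .
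\]
For large $\Delta_0$ and $n$, all hypotheses of Lemma~\ref{lem:cover} hold, and the number of sets is at most $n$. Since $L=\Omega(N/g^4)$ and $\Delta\le n^\delta$, we get
\[
 S_0\ge n^{1/t}/\Delta^2\ge n^{2\delta}\ge n^\delta+2 .
\]
The last assertion of Item~2 follows by taking $\Delta=\lfloor n^\delta\rfloor$ and $\varepsilon=1/4$.

\emph{Item 3.}
Keep $\theta,B,\ell,g$ from Item~2, and use Item~3 of Theorem~\ref{thm:tight} with $N=\lfloor n/(HB)\rfloor$. The degrees and $|\Sigma_V|=H$ are at most $g^C=\Delta^{o(1)}$, and $n/\Delta\le4H\Delta^{-\theta}|U|$. So the Set Cover part of Lemma~\ref{lem:cover} applies. The quantities $g,D,B,|\Sigma_U|$ are bounded in terms of $\varepsilon$ and $\Delta$, and hence $S_0=\Omega_{\varepsilon,\Delta}(n)$.

\emph{Item 4.}
Apply Theorem~\ref{thm:rep} with $g=144\log^{2a}n$ and $t=\lceil4aC\rceil$. The degrees and alphabet sizes are at most some $Q=\exp(O_a(\sqrt{\log n}))$. With $N=\lfloor(n/(22Q^4))^{1/t}\rfloor$, Fact~\ref{fact:sp} gives sensitivity $n^{1/t-o(1)}$. \qed

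\end{document}
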